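\documentclass[11pt]{amsart}
\usepackage[a4paper, width=16cm]{geometry}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbf T}
\newcommand{\cone}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Power growth of positive solutions]{On the Power Growth of Positive Solutions of Elliptic Equations at a Point of a Lipschitz Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a positive solution of an elliptic equation in a Lipschitz domain in $\R^n$, let $\mu$ be its boundary measure, and let $\omega$ be the harmonic measure. For a ball, Logunov proved that $u$ behaves like $t^{-\alpha}$ along the normal if and only if $\mu(B_r)/\omega(B_r)$ behaves like $r^{-\alpha}$. We prove this criterion for the whole range $\alpha\in(-1,n-1]$ at every point where the boundary has a tangent plane, and we show that the tangent plane is necessary. One exponent $\alpha\in(-1,n-2]$, $\alpha\ne0$, already forces it. If the constant relating the two limits is left free, the criterion for such an exponent forces a circular tangent cone. For $\alpha=0$ the criterion is the theorem of Fatou, Loomis and Rudin. It holds exactly when the boundary points at distance $r$ from the given point have the same height up to $o(r)$. We also obtain a non-tangential criterion in all dimensions.
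\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain whose boundary contains the origin $O$. We write $x=(x',x_n)$, $e=(0,\dots,0,1)$ and $B_r=B(O,r)$. Let $L$ be a uniformly elliptic operator of one of the following kinds:
\begin{enumerate}[(a)]
\item $L=\operatorname{div}(a\nabla)$, where the matrix $a$ is symmetric, bounded and measurable, and $\int_{\Omega\cap B_r}|a-I|\,dx=o(r^n)$;
\item $L=\sum a_{ij}\partial_i\partial_j+\sum b_i\partial_i+b_0$, where the coefficients are H\"older continuous in $\overline\Omega$, $b_0\le0$ and $a_{ij}(O)=\delta_{ij}$.
\end{enumerate}
Fix $x_0\in\Omega$. Denote by $\omega^x$ the $L$-harmonic measure, put $\omega=\omega^{x_0}$, and let $K$ be the Martin kernel with $K(x_0,\cdot)=1$. Positive solutions of $Lu=0$ correspond to finite measures on $\partial\Omega$ through
\begin{equation}\label{rep}
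u(x)=\int_{\partial\Omega}K(x,\xi)\,d\mu(\xi).
\end{equation}
We call $\mu$ the boundary measure of $u$ and put
$$M(r)=\frac{\mu(B_r)}{\omega(B_r)}.$$
If $u$ is continuous in $\overline\Omega$, then $\mu=u\,\omega$, and $M(r)$ is an average of the boundary values.

\begin{definition}
Let $\alpha\in\R$ and $c>0$. We say that the criterion $\T(\alpha,c)$ holds if for every positive solution $u$ and every $A\in[0,+\infty)$
$$\lim_{t\to+0}t^\alpha u(te)=A\quad\Longleftrightarrow\quad\lim_{r\to+0}r^\alpha M(r)=cA.$$
\end{definition}

Let $L=\Delta$, and let $\Omega$ be a ball with inner normal $e$ at $O$. The theorem of Logunov \cite{Log} says, in this notation, that $\T(\alpha,c_\alpha)$ holds for $\alpha\in(-1,n-1]$, where
$$c_\alpha=\frac{\sqrt\pi\,\Gamma(\frac{n+1}2)}{\Gamma(\frac{n-\alpha+1}2)\Gamma(\frac{\alpha+1}2)}.$$
It is stated there with the surface measure in place of $\omega$; we return to that form in section \ref{surface}. We determine the domains in which this theorem is true. Choose the coordinates so that
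\begin{equation}\label{graph}
\Omega=\{x_n>f(x')\}\ \text{ near }O,\qquad f\text{ is Lipschitz},\quad f(0)=0.
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{graph}. The following statements are equivalent:
\begin{enumerate}[(i)]
\item $\T(\alpha,c_\alpha)$ holds for all $\alpha\in(-1,n-1]$.
\item $\T(\alpha,c_\alpha)$ holds for at least one $\alpha\in(-1,n-2]\setminus\{0\}$.
\item $f(x')=o(|x'|)$ as $x'\to0$.
\end{enumerate}
\end{theorem}

This follows from two theorems about cones. Let $\theta(x)$ be the angle between $x$ and $e$, and let $\cone_\theta=\{x\ne O:\theta(x)<\theta\}$ for $0<\theta<\pi$. We say that $\cone_\theta$ is the tangent cone of $\Omega$ if for each $\eps>0$ we have $\cone_{\theta-\eps}\cap B_r\subset\Omega\cap B_r\subset\cone_{\theta+\eps}$ for small $r$. Define $\phi_\alpha$ on $[0,\pi)$ by
\begin{equation}\label{ode}
(\sin^{n-2}\theta\,\phi_\alpha')'=\alpha(n-2-\alpha)\sin^{n-2}\theta\,\phi_\alpha,\qquad\phi_\alpha(0)=1,\quad\phi_\alpha'(0)=0.
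\end{equation}
Then $U_\alpha(x)=|x|^{-\alpha}\phi_\alpha(\theta(x))$ is harmonic off the ray $\{te:t\le0\}$. Let $\lambda=\lambda(\theta)>0$ be the number for which $U_{-\lambda}$ is positive in $\cone_\theta$ and zero on $\partial\cone_\theta$, and put $\beta=\beta(\theta)=n-2+\lambda$. The function $\lambda$ is strictly decreasing and $\lambda(\pi/2)=1$. By Sturm's theorem, $\phi_\alpha>0$ on $[0,\theta]$ exactly when $-\lambda<\alpha<\beta$. Also $\phi_\beta=\phi_{-\lambda}$.

\begin{theorem}\label{direct}
Suppose that $\cone_\theta$ is the tangent cone of $\Omega$ (here \eqref{graph} is not assumed) and that $-\lambda<\alpha\le\beta$. There is a constant $c(\alpha,\theta)>0$ with the following property. Let $\varphi(t)=t^\alpha\ell(t)$, where $\ell$ is positive, continuous and slowly varying at $0$. For every positive solution $u$ and every $A\in[0,+\infty)$ the following statements are equivalent:
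\begin{enumerate}[(i)]
\item $\varphi(t)u(te)\to A$ as $t\to+0$.
\item $\varphi(r)M(r)\to c(\alpha,\theta)A$ as $r\to+0$.
\end{enumerate}
Moreover, $c(\alpha,\theta)=\phi_\alpha(\theta)\beta/(\beta-\alpha)$ for $\alpha<\beta$, and $c(\alpha,\pi/2)=c_\alpha$.
\end{theorem}

\begin{theorem}\label{converse}
Assume \eqref{graph}, and let $\alpha\le n-2$, $\alpha\ne0$, $c>0$. Then $\T(\alpha,c)$ holds if and only if $\Omega$ has a tangent cone $\cone_\theta$ with $\lambda(\theta)>-\alpha$ and $c(\alpha,\theta)=c$. At most one angle $\theta$ satisfies the last two conditions.
\end{theorem}

Theorem \ref{main} follows, since its condition (iii) says that $\cone_{\pi/2}$ is the tangent cone. The exponent $\alpha=0$ has a different answer.

\begin{theorem}\label{zero}
Assume \eqref{graph}. Then $\T(0,1)$ holds if and only if
\begin{equation}\label{sym}
\sup\{|\xi_n-\eta_n|:\ \xi,\eta\in\partial\Omega,\ |\xi|=|\eta|=r\}=o(r),\qquad r\to+0.
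\end{equation}
\end{theorem}

For example, $f(x')=\frac12|x'|\sin\log|x'|$ satisfies \eqref{sym}, although there is no tangent cone.

\begin{remark}
For $n\ge3$ the bound $\alpha\le n-2$ in Theorems \ref{main}(ii) and \ref{converse} cannot be relaxed.
\end{remark}

Indeed, let $\alpha>n-2$ and $L=\Delta$. Since $\lambda(\theta)\to0$ as $\theta\to\pi$, we can choose $\theta$ with $\beta(\theta)<\alpha$. If $\Omega$ contains $\cone_\theta$ near $O$, then $\omega(B_r)\gtrsim r^{\beta(\theta)}$. Both $u(re)$ and $M(r)$ are $O(1/\omega(B_r))$ by Lemma \ref{kernel} below. So both limits in the criterion are always zero, whatever the shape of $\Omega$. We do not classify the domains that satisfy the criterion for a single $\alpha>n-2$.

In a half-space, the case $\alpha=0$ is due to Fatou, Loomis \cite{Loo} and Rudin \cite{Ru}. For power growth in the plane see Allen and Kerr \cite{AK} and Gehring \cite{Ge}. The half-space case of Theorem \ref{direct} is also a form of Karamata's theorem on Stieltjes transforms \cite[Theorem 1.7.4]{BGT}. Other Tauberian conditions, other kernels and certain homogeneous spaces are treated in \cite{BC,CD,Sa,RS}.

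The closest result for curved boundaries known to us is in \cite{Log}. For $n\ge3$ it covers $C^{2,\eps}$ domains, operators of kind (b) and $\alpha\in[0,n-1]$. Negative $\alpha$ are set aside in the introduction of that paper. (Its Theorem 5.12 is stated for the full range without proof, but the comparison behind it has an additive error $o(1)$, which is too large when $\alpha<0$.) The same paper asks for a non-tangential analogue in higher dimensions, which we give in section \ref{nontangential}. We know of no earlier necessary conditions on the domain.

Like Ramey and Ullrich \cite{RU}, we use dilations, normal families and averaging about the axis instead of Wiener's theorem. Blow-ups of harmonic measure go back to Kenig and Toro \cite{KT}; see \cite{AM} for variable coefficients. The necessity proofs need two further arguments. First, moving mass along spheres centered at $O$ does not change $M$, and we deduce from this that every blow-up is a domain of revolution. Second, we compare such a domain with a touching cone by an inequality that resembles Julia's lemma.

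Section \ref{estimates} collects known estimates, and section \ref{asymptotics} describes the blow-ups. Theorems \ref{direct}, \ref{zero} and \ref{converse} are proved in sections \ref{pdirect}, \ref{pzero} and \ref{pconverse}. Section \ref{applications} contains the applications.

\section{Pointwise estimates of the Martin kernel}\label{estimates}

In sections \ref{estimates}--\ref{pdirect} we assume only that $\Omega$ contains a truncated cone with vertex $O$ and axis $e$. We write $d(x)$ for the distance to the boundary and $X\asymp Y$ for $C^{-1}Y\le X\le CY$.

\begin{theorem}[\cite{An,CFMS,HW,JK}]\label{bhp}
There are constants $N,C>1$, $\gamma\in(0,1)$ and $r_0>0$ such that the following holds.
\begin{enumerate}[(i)]
\item Let $\xi\in\partial\Omega$ and $r\le r_0$. Let $v,w$ be positive solutions in $\Omega\cap B(\xi,Nr)$ that vanish continuously on $\partial\Omega\cap B(\xi,Nr)$. If $x,y\in\Omega\cap B(\xi,r)$ and $d(y)\ge r/N$, then
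$$v(x)\le C\Big(\frac{d(x)}r\Big)^\gamma v(y),\qquad\frac{v(x)}{w(x)}\le C\,\frac{v(y)}{w(y)}.$$
\item The kernel $K$ is continuous on $\Omega\times\partial\Omega$, and $d\omega^x=K(x,\cdot)\,d\omega$. The function $K(\cdot,\xi)$ is a positive solution vanishing on $\partial\Omega\setminus\{\xi\}$. The representation \eqref{rep} exists and is unique.
\end{enumerate}
\end{theorem}

Let $g$ be the Green function with pole at $x_0$, and abbreviate $g(te)$ to $g(t)$. By (i),
\begin{equation}\label{gdecay}
g(t)\le C(t/\rho)^\gamma g(\rho),\qquad t\le\rho\le r_0.
\end{equation}
The next lemma is standard too. In it, and later, we may increase $N$ and decrease $\gamma$ and $r_0$.

\begin{lemma}\label{kernel}
For $t\le r_0$ we have $\omega(B_{2t})\asymp\omega(B_t)$ and
\begin{gather}
\Big|\frac{K(x,\xi)}{K(x,O)}-1\Big|\le C\Big(\frac{|\xi|}{|x|}\Big)^\gamma\ \text{ if }|x|>N|\xi|,\qquad
K(x,O)\le\frac C{\omega(B_t)}\ \text{ if }|x|\ge t,\label{K1}\\
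K(te,\xi)\asymp\begin{cases}1/\omega(B_t),&|\xi|\le t,\\ g(t)\big/\big(g(\rho)\,\omega(B_\rho)\big),&t\le|\xi|=\rho\le r_0,\\ g(t),&|\xi|\ge r_0.\end{cases}\label{K2}
\end{gather}
\end{lemma}

\begin{proof}
Let $v,w$ be positive solutions in $\Omega\setminus\overline B_{r/N}$ vanishing on $\partial\Omega\setminus\overline B_{r/N}$. Theorem \ref{bhp}(i) and Harnack's inequality give $v\le Cv(re)$ and $v/w\asymp v(re)/w(re)$ on $\Omega\cap\partial B_r$. By the maximum principle the same is true in $\Omega\setminus B_r$.

Take $v=K(\cdot,\xi)$ and $w=K(\cdot,O)$. The quotient equals $1$ at $x_0$, so $v/w\asymp1$ for $|x|>N|\xi|$. Now apply the comparison to $v-mw$ and $w$, where $m$ is the infimum of $v/w$ outside $\overline B_{r/N}$. It shows that the oscillation of $v/w$ drops by a fixed factor when we pass from $\Omega\setminus\overline B_{r/N}$ to $\Omega\setminus B_r$. Iteration gives the first estimate in \eqref{K1}.

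By Harnack's inequality, $K(te,\xi)\asymp K(te,O)$ for $|\xi|\le t$. Theorem \ref{bhp}(i), applied to $\omega^x(\partial\Omega\setminus B_t)$, and Harnack's inequality give $\omega^{te}(B_t)\asymp1$. Hence $K(te,O)\,\omega(B_t)\asymp1$. This yields the doubling property, the rest of \eqref{K1} and the first line of \eqref{K2}. For the other two lines, compare $K(\cdot,\xi)$ with $g$ near $O$ by Theorem \ref{bhp}(i).
\end{proof}

We also need the unbounded version of this theory. An \emph{epigraph} will mean the domain $D$ above the graph of a Lipschitz function, in some direction $e_0$, with $O\in\partial D$.

\begin{theorem}[see \cite{JK,KT}]\label{epi}
For the Laplacian in an epigraph $D$, Theorem \ref{bhp}(i) holds for all $r>0$. In addition:
\begin{enumerate}[(i)]
\item Up to a factor, there is exactly one positive harmonic function $g_D$ vanishing on $\partial D$. It is unbounded. Extended by zero it is subharmonic, and $\omega_D:=\Delta g_D$ satisfies $\omega_D(B(\xi,t))\asymp t^{n-2}g_D(\xi+te_0)$ for $\xi\in\partial D$.
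\item The harmonic measure of $D$ is $K_D(x,\cdot)\,\omega_D$ with a continuous kernel $K_D$. Up to a factor, $K_D(\cdot,\xi)$ is the only positive harmonic function that vanishes on $\partial D\setminus\{\xi\}$ and is bounded at infinity. We have $K_D(x,\xi)/K_D(x,O)\to1$ as $x\to\infty$, and
\begin{equation}\label{pole}
t^{n-2}K_D(\xi+te_0,\xi)\asymp1/g_D(\xi+te_0)\to\infty,\qquad t\to+0.
\end{equation}
\item A non-negative harmonic function $v$ has a unique representation $v=K_D\sigma+mg_D$, where $m\ge0$, $\sigma$ is a measure and $K_D\sigma=\int K_D(\cdot,\xi)\,d\sigma(\xi)$. On an open part of $\partial D$ to which $v$ extends continuously, $\sigma=v\,\omega_D$.
\end{enumerate}
\end{theorem}

In particular, $\omega_D(B(\xi,t))=O(t^{n-2+\gamma})$ locally uniformly. So $\omega_D$ does not charge $(n-2)$-dimensional Lipschitz surfaces.

\section{Asymptotic behavior of the kernel and of $L$-harmonic measure}\label{asymptotics}

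Given $r_j\to+0$, put
$$\Omega_j=\Omega/r_j,\qquad K_j(x,\xi)=\omega(B_{r_j})K(r_jx,r_j\xi),\qquad\omega_j(E)=\frac{\omega(r_jE)}{\omega(B_{r_j})}.$$
Convergence of measures is tested on continuous functions with compact support.

A locally bounded sequence of solutions of the rescaled equations has a subsequence converging locally uniformly to a harmonic function. For kind (b) this follows from Schauder's estimates. For kind (a) it follows from the estimates of De Giorgi and Caccioppoli, because the rescaled matrices tend to $I$ in $L^2_{loc}$. By Theorem \ref{bhp}(i), zero boundary values of positive solutions persist in the limit.

\begin{lemma}\label{blowup}
After passing to a subsequence, the graphs that bound $\Omega_j$ converge locally uniformly to the boundary of an epigraph $D$. With a suitable normalization of $g_D$:
\begin{enumerate}[(i)]
\item $K_j(\cdot,\xi_j)\to K_D(\cdot,\xi)$ locally uniformly in $D$ whenever $\partial\Omega_j\ni\xi_j\to\xi$;
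\item $\omega_j\to\omega_D$, and $g(r_jx)/g(r_j)\to g_D(x)/g_D(e)$.
\end{enumerate}
\end{lemma}

We call $D$ a \emph{blow-up} of $\Omega$.

\begin{proof}
The graphs converge by the Arzel\`a--Ascoli theorem, and the claim about $g$ follows from Theorem \ref{epi}(i). By Lemma \ref{kernel}, every limit of $K_j(\cdot,\xi_j)$ is positive, vanishes on $\partial D\setminus\{\xi\}$ and is bounded at infinity. So it is a multiple of $K_D(\cdot,\xi)$. Choose the subsequence and normalize $g_D$ so that $K_j(\cdot,O)\to K_D(\cdot,O)$. Letting $x\to\infty$ in the limit form of \eqref{K1}, we see that the multiple is $1$ for every $\xi$. This proves (i).

By the doubling property we may assume that $\omega_j$ tends to a measure $\tilde\omega$. Let $\chi\in C_c(\R^n)$. The solutions $v_j=\int\chi K_j\,d\omega_j$ are bounded by $\sup|\chi|$ and tend to $K_D(\chi\tilde\omega)$. For $\zeta\in\partial\Omega_j$, Theorem \ref{bhp}(i) gives
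$$|v_j(x)-\chi(\zeta)\,\omega^{r_jx}(\partial\Omega)|\le\operatorname{osc}_{B(\zeta,\delta)}\chi+C\sup|\chi|\,(|x-\zeta|/\delta)^\gamma.$$
Also $\omega^y(\partial\Omega)\to1$ as $y\to O$. Hence $K_D(\chi\tilde\omega)$ has boundary values $\chi$, and $\tilde\omega=\omega_D$ by Theorem \ref{epi}(iii).
\end{proof}

In every blow-up $\omega_D(B_1)\le1$, so $\omega_D(\overline B_\rho)\le C\rho^{n-2+\gamma}$ for $\rho<1$. Thus $\limsup_{r\to0}\omega(B_{\rho r})/\omega(B_r)\le C\rho^{n-2+\gamma}$. Iterating this with a fixed small $\rho$, we obtain
\begin{equation}\label{odecay}
\omega(B_{\rho r})\le C\rho^{n-2+\gamma/2}\,\omega(B_r),\qquad\rho\le1,\ r\le r_0.
\end{equation}

Now let $u$ be a positive solution and let $\varphi$ be as in Theorem \ref{direct}, with any real $\alpha$. Put
$$u_j(x)=\varphi(r_j)u(r_jx),\qquad\mu_j(E)=\frac{\varphi(r_j)\mu(r_jE)}{\omega(B_{r_j})},\qquad\text{so that}\quad u_j=\int K_j\,d\mu_j.$$

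\begin{lemma}\label{limits}
\begin{enumerate}[(i)]
\item If $u_j(e)$ is bounded, then along a subsequence $\mu_j\to\mu_\infty$ and $u_j\to u_\infty=K_D\mu_\infty+mg_D$ with $m\ge0$.
\item Suppose that $\varphi(r)M(r)$ is bounded near $0$, and that for some $\eps>0$
\begin{equation}\label{tail}
\varphi(t)g(t)\le C(t/\rho)^\eps\varphi(\rho)g(\rho),\qquad t\le\rho\le r_0.
\end{equation}
Then $u_j(e)$ is bounded and $m=0$.
\end{enumerate}
\end{lemma}

By \eqref{gdecay}, condition \eqref{tail} holds for $\varphi(t)=t^\alpha$ with $\alpha\ge0$.

\begin{proof}
(i) By \eqref{K2}, $\mu_j(B_\Lambda)\le C_\Lambda u_j(e)$ for each $\Lambda$. So both sequences have convergent subsequences. Let $\chi_\Lambda$ be cutoff functions, equal to $1$ on $B_\Lambda$ and increasing with $\Lambda$. The solutions $\int(1-\chi_\Lambda)K_j\,d\mu_j$ vanish on $\partial\Omega_j\cap B_\Lambda$. Hence their limit $u_\infty-K_D(\chi_\Lambda\mu_\infty)$ is non-negative and vanishes on $\partial D\cap B_\Lambda$. As $\Lambda\to\infty$ it decreases to a multiple of $g_D$.

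(ii) Let $\Lambda\ge1$. By \eqref{K2} and \eqref{tail}, summing over $\rho=2^k\Lambda t\le r_0$, $k\ge0$, we have
$$\varphi(t)\int_{|\xi|\ge\Lambda t}K(te,\xi)\,d\mu\le C\sum_\rho\frac{\varphi(t)g(t)}{g(\rho)}M(2\rho)+C\varphi(t)g(t)\le C\Lambda^{-\eps}+Ct^\eps.$$
The ball $B_t$ contributes at most $C\varphi(t)M(t)$. Taking $\Lambda=1$ gives the boundedness, and letting $\Lambda\to\infty$ gives $m=0$.
\end{proof}

Let $\mathcal G$ be the group of orthogonal maps that fix $e$. We call $\mathcal G$-invariant objects \emph{symmetric}, and a bar over a function or a measure denotes its average over $\mathcal G$. The \emph{axis} is the ray $\{te:t>0\}$.

A symmetric harmonic function is determined by its values on the axis. Indeed, near the axis it is a series $\sum v_k(x_n)|x'|^{2k}$, and $(2k+2)(2k+n-1)v_{k+1}=-v_k''$.

If $D$ is symmetric, then so are $g_D$ and $\omega_D$, and $\overline{K_D\sigma}=K_D\bar\sigma$. If $\varphi(t)u(te)\to A$, then $u_\infty(te)=At^{-\alpha}$. Hence, in a symmetric blow-up,
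\begin{equation}\label{average}
\varphi(t)u(te)\to A\quad\Longrightarrow\quad K_D\bar\mu_\infty+mg_D=AU_\alpha.
\end{equation}

\section{Proof of Theorem \ref{direct}}\label{pdirect}

Every blow-up is $D=\cone_\theta$, and $g_D$ is a multiple of $U_{-\lambda}$. So $\omega_D$ is homogeneous of degree $\beta$ and does not charge the spheres $\partial B_\rho$. Since $\omega_j(B_1)=1$, we get $\omega_D(B_\rho)=\rho^\beta$. These limits do not depend on the sequence $r_j$, whence
$$\omega(B_{\rho r})/\omega(B_r)\to\rho^\beta,\qquad g(\rho r)/g(r)\to\rho^\lambda,\qquad r\to+0.$$
Thus $\varphi g$ is regularly varying with index $\alpha+\lambda>0$, and \eqref{tail} follows from Potter's bounds \cite[Theorem 1.5.6]{BGT}.

The function $U_\alpha$ is positive in $D$. Write $U_\alpha=K_D\sigma+mg_D$. The representation is unique, $K_D$ is homogeneous of degree $-\beta$, and $\alpha\ne-\lambda$. Therefore $m=0$, $\sigma$ is symmetric, and
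$$\sigma(B_\rho)=c\rho^{\beta-\alpha}$$
for some $c>0$. We define $c(\alpha,\theta)=c$. If $\alpha<\beta$, then $\sigma=U_\alpha\omega_D$, which gives $c=\phi_\alpha(\theta)\beta/(\beta-\alpha)$. If $\theta=\pi/2$, then $K_D$ is the Poisson kernel times the volume of the unit ball of $\R^{n-1}$. In this case the beta integral gives
$$1=U_\alpha(e)=\frac{\Gamma(\frac n2)}{\sqrt\pi\,\Gamma(\frac{n+1}2)}\int\frac{d\sigma(\xi)}{(1+|\xi|^2)^{n/2}}=\frac c{c_\alpha}.$$

It is enough to check each limit in the theorem along a subsequence of an arbitrary sequence $r_j\to+0$.

\textbf{(i) $\Longrightarrow$ (ii).} By Lemma \ref{limits}(i) and \eqref{average}, $\bar\mu_\infty=A\sigma$. So $\mu_\infty$ does not charge $\partial B_1$, and $\varphi(r_j)M(r_j)=\mu_j(B_1)\to cA$.

\textbf{(ii) $\Longrightarrow$ (i).} For every $\rho>0$,
$$\mu_j(B_\rho)=\varphi(r_j)M(\rho r_j)\,\omega_j(B_\rho)\to cA\rho^{\beta-\alpha}.$$
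A symmetric measure on $\partial\cone_\theta$ is determined by its values on the balls $B_\rho$, so $\bar\mu_\infty=A\sigma$. By Lemma \ref{limits}(ii), $u_j(e)\to K_D\mu_\infty(e)=K_D\bar\mu_\infty(e)=A$. \qed

\section{Symmetry of the blow-ups and proof of Theorem \ref{zero}}\label{pzero}

In this section and the next we assume \eqref{graph} and take $\varphi(t)=t^\alpha$. Locally $\partial\Omega_j$ is the graph of $f_j(x')=f(r_jx')/r_j$. Put $Z_s=\{|x'|<s\}$. For a symmetric epigraph $D=\{x_n>F(|x'|)\}$ put
$$W(s)=\omega_D(Z_s),\qquad R(s)=\sqrt{s^2+F(s)^2}.$$
The function $W$ is continuous and strictly increasing, and $R$ is Lipschitz.

\begin{lemma}\label{order}
Suppose that \eqref{sym} holds. Then every blow-up $D$ is symmetric, and $R$ is non-decreasing. Let $\partial\Omega_j\ni\xi_j\to\xi\ne O$ and $s=|\xi'|$. If measures $\nu_j$ on $\partial\Omega_j$ tend to $\nu$, then
\begin{equation}\label{sandwich}
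\nu(Z_s)\le\liminf\nu_j(B_{|\xi_j|})\le\limsup\nu_j(B_{|\xi_j|})\le\nu(\overline Z_s).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{sym}, all points $x\in\partial\Omega_j$ with $|x|=|\xi_j|$ satisfy $x_n=\xi_n+o(1)$, and hence $|x'|=s+o(1)$. For a unit vector $y\in\R^{n-1}$, the curve $t\mapsto(ty,f_j(ty))$ starts inside $B_{|\xi_j|}$ and eventually leaves it. So it is inside for $t<s-o(1)$ and outside for $t>s+o(1)$, uniformly in $y$. It crosses the sphere at points that tend to $(sy,\xi_n)$. All the claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}: sufficiency]
Assume \eqref{sym}. Suppose that $u(te)\to A$. Choose $\xi_j\in\partial\Omega_j$ with $|\xi_j|=1$, and pass to a subsequence along which they converge. By \eqref{average}, $\bar\mu_\infty=A\omega_D$. So \eqref{sandwich}, applied to $\mu_j$ and to $\omega_j$, gives $M(r_j)=\mu_j(B_1)/\omega_j(B_1)\to A$.

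Conversely, suppose that $M(r)\to A$. Then \eqref{sandwich} gives $\mu_\infty(Z_s)\le AW(s)\le\mu_\infty(\overline Z_s)$ for all $s>0$. Hence $\bar\mu_\infty=A\omega_D$. By Lemma \ref{limits}(ii), $u_j(e)\to A\,K_D\omega_D(e)=A$.
\end{proof}

The necessity is the case $\alpha=0$ of the next theorem.

\begin{theorem}\label{necessity}
If $\T(\alpha,c)$ holds for some $\alpha\le n-2$ and $c>0$, then \eqref{sym} holds.
\end{theorem}

We need two lemmas, in both of which the hypothesis of Theorem \ref{necessity} is in force. We shall use the following observation. Let $E$ be a compact set, and let $\tau$ be a measure on the set of radii $\{|x|:x\in E\}$. Choosing a point of $E$ on each sphere in a Borel way, we obtain a measure on $E$ whose image under $x\mapsto|x|$ is $\tau$.

\begin{lemma}\label{reference}
We have $t^\alpha g(t)\to0$. There is a positive solution $u$ such that $t^\alpha u(te)\to1$, $r^\alpha M(r)\to c$, $\mu(\{O\})=0$, and in every blow-up the support of $\mu_\infty$ is all of $\partial D$.
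\end{lemma}

\begin{proof}
For the first claim, apply the criterion with $A=0$ to $K(\cdot,\xi)$, $\xi\ne O$, and use \eqref{K2}. For the second claim it suffices to arrange one of the two limits, since the criterion gives the other. We take $\mu$ carried by $B_{r_0}$.

Let $\alpha\le0$. Then
$$r^{-\alpha}\omega(B_r)=\int_{B_r}|\xi|^{-\alpha}d\omega+|\alpha|\int_0^r\rho^{-\alpha-1}\omega(B_\rho)\,d\rho.$$
By the observation above, there is $\mu\ge c|\xi|^{-\alpha}\omega$ on $B_{r_0}$ with $r^\alpha M(r)=c$ for $r\le r_0$. Clearly $\mu_\infty\ge c|\xi|^{-\alpha}\omega_D$.

Let $0<\alpha\le n-2$. By \eqref{ode}, $\phi_\alpha\ge1$. By \eqref{graph}, $U_\alpha\asymp|\xi|^{-\alpha}$ on $\partial\Omega\cap B_{r_0}$. Take $\mu=U_\alpha\omega$ on this set. By \eqref{odecay}, $r^\alpha M(r)$ is bounded and $\mu_j(B_\rho)\le C\rho^{\gamma/2}$ for $\rho\le1$. So in every blow-up $\mu_\infty=U_\alpha\omega_D$, and $u_\infty=K_D(U_\alpha\omega_D)$ by Lemma \ref{limits}(ii). On the other hand, Theorem \ref{epi}(iii) gives
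$$U_\alpha=K_D(U_\alpha\omega_D)+m_1K_D(\cdot,O)+m_2g_D.$$
Here $m_1=0$ by \eqref{pole}, and $m_2=0$ because $U_\alpha$ tends to zero at infinity in $D$. So $u_\infty(e)=1$ in every blow-up, that is, $t^\alpha u(te)\to1$.
\end{proof}

From now until the end of section \ref{pconverse}, $u$ and $\mu$ are those of Lemma \ref{reference}.

\begin{lemma}\label{transport}
Let $D$ be a blow-up along $r_j$. Let $\nu_j\le\mu_j$ and $\nu_j'$ be measures on $\partial\Omega_j$, carried by a fixed annulus $\{1/\Lambda\le|x|\le\Lambda\}$. Suppose that $\nu_j(B_\rho)=\nu_j'(B_\rho)$ for all $\rho$, and that $\nu_j\to\nu$ and $\nu'_j\to\nu'$. Then $K_D\nu=K_D\nu'$ on the axis.
\end{lemma}

\begin{proof}
Define signed measures on $\partial\Omega$ by $\sigma_j(r_jE)=r_j^{-\alpha}\omega(B_{r_j})(\nu'_j-\nu_j)(E)$, and let $v_j=\int K\,d\sigma_j$. For fixed $i$ we have $\rho^\alpha v_i(\rho e)\to0$ as $\rho\to0$, because $|v_i(\rho e)|\le C_ig(\rho)$. As $i\to\infty$ we have $v_i\to0$ pointwise, because $\|\sigma_i\|\le2\mu(\overline B_{\Lambda r_i})\to0$.

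Fix $t>0$. By these two facts we can pass to a subsequence so sparse that the $\sigma_j$ lie in disjoint annuli and
$$r_j^\alpha\sum_{i\ne j}|v_i(tr_je)|\to0.$$
The measure $\tilde\mu=\mu+\sum\sigma_j$ is non-negative and has the same function $M$ as $\mu$. By the criterion, the corresponding solution $\tilde u$ satisfies $\rho^\alpha(\tilde u-u)(\rho e)\to0$. Hence
$$\int K_j(te,\cdot)\,d(\nu_j'-\nu_j)=r_j^\alpha v_j(tr_je)\to0,$$
and Lemma \ref{blowup}(i) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{necessity}]
Let $D=\{x_n>f_\infty(x')\}$ be a blow-up. Let $\mathcal E$ be the set of values of $|x|$ at its local extrema on $\partial D$. This set is countable, because each member of a countable base of the topology contributes at most two values.

\emph{Step 1. If $\xi,\eta\in\partial D$ and $|\xi|=|\eta|=\rho\notin\mathcal E$, then $K_D(\cdot,\xi)=K_D(\cdot,\eta)$ on the axis.}

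Let $V$ and $V_j$ be the graphs of $f_\infty$ and $f_j$ over the closed ball with center $\eta'$ and small radius $\eps$. The set $V$ has points both inside and outside the sphere $\partial B_\rho$, and $V_j$ is connected. So there is $\delta\in(0,\eps)$ such that, for large $j$, $V_j$ meets all spheres with radii in $[\rho-\delta,\rho+\delta]$.

Take $\nu_j=\chi\mu_j$, where $0\le\chi\le1$ is continuous, supported in $B(\xi,\delta)$, and $\chi(\xi)=1$. Let $\nu_j'$ be a measure on $V_j$ with the same distribution of radii. Along a subsequence these tend to measures $\nu$ on $B(\xi,\delta)$ and $\nu'$ on $V$ of the same mass. This mass is positive by Lemma \ref{reference}. Apply Lemma \ref{transport}, divide by the mass, and let $\eps\to0$.

\emph{Step 2. The domain $D$ is symmetric.}

Let $F^*(s)=\max_{|x'|=s}f_\infty(x')$. Then $D^*=\{x_n>F^*(|x'|)\}$ is a symmetric epigraph contained in $D$. For $\eta\in\partial D$ and $x\in D^*$, let $H_\eta(x)$ be the average of $K_D(\cdot,\eta)$ over the orbit $\mathcal Gx$. The function $H_\eta$ is symmetric and harmonic in $D^*$.

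Fix $\rho\notin\mathcal E$. By continuity there is $s$ with $s^2+F^*(s)^2=\rho^2$, so there is a point $\xi\in\partial D\cap\partial D^*$ with $|\xi|=\rho$. Let $\eta\in\partial D$ be any point with $|\eta|=\rho$. By Step 1, $H_\eta=H_\xi$ on the axis, and therefore in $D^*$.

The part of the orbit of $\xi+te$ within distance $t/C$ of this point has relative measure $\gtrsim t^{n-2}$. By Harnack's inequality and \eqref{pole},
$$H_\xi(\xi+te)\gtrsim t^{n-2}K_D(\xi+te,\xi)\to\infty,\qquad t\to+0.$$
If $\eta\notin\mathcal G\xi$, then $H_\eta(\xi+te)$ stays bounded, which is impossible. Thus $\partial D\cap\partial B_\rho\subset\mathcal G\xi$.

The rest of the sphere consists of two open caps. One contains $\rho e$ and so lies in $D$. The other contains $-\rho e$ and so misses $\overline D$. Hence $D\cap\partial B_\rho$ is symmetric. The radii $\rho\notin\mathcal E$ are dense, and $D$ is the interior of its closure, so $D$ is symmetric.

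\emph{Step 3.} Suppose that \eqref{sym} fails. Then there are a blow-up $D$ and points $\xi_j,\eta_j\in\partial\Omega_j$ of modulus $1$ that tend to $\xi,\eta$ with $\xi_n\ne\eta_n$. By Step 2, $|\xi'|\ne|\eta'|$; say $|\xi'|<|\eta'|$. Let $Y=\{|\xi'|<|x'|<|\eta'|\}$.

Take $\nu_j=\chi\mu_j$, where the cutoff $\chi$ has compact support in $Y$ and equals $1$ at some point of $\partial D$. Let $E_j$ be the graph of $f_j$ over the two segments $[0,\xi_j']$ and $[\eta_j',\Lambda\eta_j']$. If $\Lambda$ is large, $E_j$ meets every sphere $\partial B_\rho$ that meets the support of $\chi$. Let $\nu_j'$ be a measure on $E_j$ with the same distribution of radii as $\nu_j$. The limits satisfy $\nu(Y)>0=\nu'(Y)$.

By Lemma \ref{transport}, $K_D\bar\nu=K_D\bar\nu'$ on the axis, and hence in $D$. So $\bar\nu=\bar\nu'$. This is a contradiction, since $Y$ is symmetric.
\end{proof}

\section{Proof of Theorem \ref{converse}}\label{pconverse}

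We first compare two symmetric epigraphs that touch. Once $s$ is fixed, we write $\delta_tX=X(s+t)-X(s-t)$.

\begin{lemma}\label{touch}
Let $P\subset Q$ be symmetric epigraphs, one of which is a cone $\cone_\theta$. Let $\xi\ne O$ be a common boundary point and $s=|\xi'|$. Then the limit
$$b=\lim_{t\to+0}\frac{\delta_t\log W_P}{\delta_t\log W_Q}$$
exists, and $0\le b\le1$. If $b>0$, the functions $F_P$ and $F_Q$ defining the two domains are differentiable at $s$ and have the same derivative there.
\end{lemma}

Step 1 below is a variant of Caffarelli's lemma on linear behavior at regular boundary points \cite[Lemma 11.17]{CS}.

\begin{proof}
Put $p=g_P$ and $q=g_Q$. For $\zeta\in\{O,\xi\}$ let $B_\zeta^t=B(\zeta+te,\kappa t)$, where $\kappa$ is so small that the doubled balls lie in $P$. We use the following fact, in which $E$ is $P$ or $Q$:
\begin{quote}
$(*)$ If $v\ge0$ is superharmonic in $E\cap B(\zeta,2t)$ and $v\ge\eps g_E$ on $B^t_\zeta$, then $v\ge\eps g_E/C_\kappa$ in $E\cap B(\zeta,t/2N)$.
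\end{quote}
To see this, bound $v$ from below by a multiple of the harmonic measure of $\partial B_\zeta^t$ in $E\cap B(\zeta,2t)\setminus\overline{B^t_\zeta}$, and apply the boundary Harnack inequality.

\emph{Step 1. The quotient $p/q$ has a limit.} Let $a_0=\limsup p(x)/q(x)$ as $x\to\xi$, $x\in P$. The function $p$ is subharmonic and vanishes on $\partial Q$. So near $\xi$ it is majorized by a harmonic function in $Q$ with zero values on $\partial Q$, and $a_0<\infty$ by the boundary Harnack inequality. We claim that $p/q\to a_0$ uniformly on $B^t_\xi$ as $t\to+0$.

Suppose that $p/q\le a_0-\eps$ at some point of $B_\xi^t$ for arbitrarily small $t$. For $\eps'>0$, the function $v=(a_0+\eps')q-p$ is non-negative near $\xi$, superharmonic in $Q$ and harmonic in $P$. By Harnack's inequality $v\ge\eps q/C$ on $B_\xi^t$. By $(*)$, $v\ge\eps q/C'$ near $\xi$, where $C'$ does not depend on $\eps'$. For $\eps'<\eps/C'$ this contradicts the definition of $a_0$.

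\emph{Step 2. The quotient $\delta_tW_P/\delta_tW_Q$ tends to $a_0$.} Consider $p(\xi+tx)/q(\xi+te)$ and $q(\xi+tx)/q(\xi+te)$. Along a subsequence of any sequence $t\to+0$ they converge locally uniformly in $\R^n$ to functions $p_0$ and $q_0$. The rescaled domains converge to epigraphs $P_0\subset Q_0$, one of which is the tangent half-space of the cone. By Step 1, $p_0=a_0q_0$ on a ball, hence in $P_0$.

If $a_0>0$, then $q_0$ vanishes on $\partial P_0$, so $P_0=Q_0$. This gives the assertion about the derivatives. Whether or not $a_0>0$, we have $p_0=a_0q_0$ in $\R^n$.

By symmetry, $\delta_tW_P/\delta_tW_Q$ is the ratio of the masses that $\omega_P$ and $\omega_Q$ give to the set
$$\big\{x:\ \big||x'|-s\big|<t,\ \big|x'/|x'|-\xi'/s\big|<t\big\}.$$
After rescaling, these sets converge to a cylinder whose boundary is not charged by $\Delta q_0$. The rescaled measures converge to $a_0\Delta q_0$ and $\Delta q_0$. So the ratio tends to $a_0$, and $b=a_0W_Q(s)/W_P(s)$.

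It remains to prove that $W_P(s)\ge aW_Q(s)$ whenever $0<a<a_0$.

\emph{Step 3. A path to the axis.} By Step 1, $p>aq$ on a segment $(\xi,\xi+t_0e]$. Let $Y$ be the component of $\{p>aq\}$ containing this segment. We show that $Y$ meets the axis.

The function $w$ equal to $p-aq$ in $Y$ and to $0$ elsewhere is subharmonic in $P$. Let $k=\sup_Pw/p\in(0,1]$. Using Harnack's inequality, choose $\kappa$ so small that $\sup q/p\le(1-k/2)^{-1}\inf q/p$ on each ball $B_O^t$.

Suppose that $w\le kp/2$ on all these balls. Apply $(*)$ to $v=kp-w$ and let $t\to\infty$. We get $kp-w\ge kp/(2C_\kappa)$ in $P$, contrary to the choice of $k$. So some ball $B_O^t$ contains a point where $w>kp/2$. This point lies in $Y$, and there $aq<(1-k/2)p$. Then $aq<p$ on the whole ball, so $te\in Y$.

\emph{Step 4. Comparison of fluxes.} The set $\{p>aq\}$ is symmetric. By Step 3, in the meridian half-plane there is a simple polygonal arc from the axis to $\xi$ with the following properties. It lies in $\{p>aq\}$ except for the point $\xi$, it meets the axis only at its start, and it ends with a vertical segment.

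Continue this arc vertically below $\xi$, and then, staying below $\partial Q$, up to a point $-te$, $t>0$. Under rotation the whole arc sweeps out the boundary of a bounded domain $V$. The set $\partial V$ meets $\partial P$ and $\partial Q$ only in the orbit of $\xi$, and $O\in V$. Hence $\omega_P(V)=W_P(s)$ and $\omega_Q(V)=W_Q(s)$, and neither measure charges $\partial V$. Put $\Sigma=\partial V\cap P=\partial V\cap Q$, and let $\mathbf n$ be the outer normal of $V$.

Let $\psi_\eps$ be smooth and convex, with $\psi_\eps=0$ on $(-\infty,\eps]$ and $\psi_\eps'=1$ on $[2\eps,\infty)$. The functions $\psi_\eps(p)$, $\psi_\eps(q)$ and $\psi_\eps(p-aq)$ are smooth and subharmonic in $\R^n$. Apply the divergence theorem in $V$ to each of them and let $\eps\to0$. The surface integrals converge by dominated convergence, since $|\nabla p|+|\nabla q|\le Ct^{\gamma-1}$ at $\xi+te$. As $p>aq$ on $\Sigma$, we obtain
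$$W_P(s)=\int_\Sigma\partial_{\mathbf n}p\,dS,\qquad W_Q(s)=\int_\Sigma\partial_{\mathbf n}q\,dS,\qquad\int_\Sigma\partial_{\mathbf n}(p-aq)\,dS\ge0.$$
Thus $W_P(s)\ge aW_Q(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
The sufficiency is contained in Theorem \ref{direct}. Suppose that $\T(\alpha,c)$ holds. By Theorem \ref{necessity}, Lemma \ref{order} applies. Let $D$ be a blow-up, and let $\vartheta(s)$ be the value of $\theta(x)$ on $\partial D\cap\{|x'|=s\}$.

By \eqref{average}, $U_\alpha>0$ in $D$, and $\bar\mu_\infty=U_\alpha\omega_D$ away from $O$. Since $r^\alpha M(r)\to c$, applying \eqref{sandwich} to $\mu_j$ and $\omega_j$ gives $\mu_\infty(Z_s)=cR(s)^{-\alpha}W(s)$. Therefore $c\,d(R^{-\alpha}W)=R^{-\alpha}\phi_\alpha(\vartheta)\,dW$ as measures on $(0,\infty)$. In other words,
\begin{equation}\label{relation}
d\log R=h(\vartheta)\,d\log W,\qquad\text{where}\quad h(\theta)=\frac{c-\phi_\alpha(\theta)}{c\alpha}.
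\end{equation}
For a cone $\cone=\cone_\theta$ we have $\delta_t\log W_\cone=\beta(\theta)\,\delta_t\log R_\cone$ and $\delta_t\log R_\cone\sim2t/s$.

Let $\theta^-\le\theta^+$ be the lower and upper limits of $\theta(\xi)$ as $\xi\to O$ along $\partial\Omega$. By \eqref{graph} they lie in $(0,\pi)$. We claim that
\begin{equation}\label{ends}
h(\theta^+)\ge1/\beta(\theta^+),\qquad h(\theta^-)\le1/\beta(\theta^-).
\end{equation}

Blow up along the moduli of a sequence of boundary points that realizes $\theta^+$. We get $D\subset\cone=\cone_{\theta^+}$ with a common boundary point $\xi$, $|\xi|=1$. Lemma \ref{touch} with $P=D$ and \eqref{relation} give
$$\frac{\delta_t\log R}{\delta_t\log R_\cone}\to h(\theta^+)\,b\,\beta(\theta^+).$$
If $b=0$, then $R'(s)=0$, because $R$ is monotone. From $R^2=s^2+F^2$ we then find that $F(s)\ne0$ and $F'(s)=-s/F(s)=-\tan\theta^+$. But $F$ touches the line of slope $\cot\theta^+$ from above at $s$, so $F'(s)=\cot\theta^+$, a contradiction. Hence $0<b\le1$, and the left side tends to $1$ by the last assertion of Lemma \ref{touch}. This proves the first inequality in \eqref{ends}.

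In the same way we get a blow-up $D\supset\cone=\cone_{\theta^-}$ that touches this cone. Lemma \ref{touch} with $Q=D$ and \eqref{relation} give
$$h(\theta^-)=\lim_{t\to+0}\frac{\delta_t\log R}{\delta_t\log W}=\lim_{t\to+0}\frac{b+o(1)}{\beta(\theta^-)}\cdot\frac{\delta_t\log R}{\delta_t\log R_\cone}.$$
The last quotient is bounded, and it tends to $1$ if $b>0$. So $h(\theta^-)=b/\beta(\theta^-)$, which proves the second inequality.

Since $U_\alpha>0$ in the first of these blow-ups, $\phi_\alpha>0$ on $[0,\theta^+)$. As long as $\phi_\alpha$ is positive, \eqref{ode} and $\alpha\le n-2$ show that $\phi_\alpha/\alpha$ is non-decreasing. So on this interval $h-1/\beta$ is strictly decreasing. Now \eqref{ends} forces $\theta^-=\theta^+=:\theta$ and $h(\theta)=1/\beta(\theta)$.

The first equality means that $\cone_\theta$ is the tangent cone. The second means that $\phi_\alpha(\theta)=c(1-\alpha/\beta)>0$. Hence $\alpha>-\lambda(\theta)$ and $c=c(\alpha,\theta)$. Finally, any angle with these two properties is a zero of $h-1/\beta$ in the interval where $\phi_\alpha$ stays positive. There is at most one such zero.
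\end{proof}

\section{Applications}\label{applications}

\subsection{The criterion with the surface measure}\label{surface}
Suppose that $\omega=k\,dS$, where $dS$ is the surface measure. The Poisson kernel is $P_L(x,\xi)=K(x,\xi)k(\xi)$. The boundary measure used in \cite{Log} is the measure $\nu$ in $u=\int P_L\,d\nu$, so that $\mu=k\nu$.

\begin{corollary}\label{cor}
Let $\Omega$ be a $C^1$ domain with inner normal $e$ at $O$, and let $k$ be continuous and positive at $O$. Let $\alpha\in(-1,n-1]$ and $A\in[0,+\infty)$. Then $t^\alpha u(te)\to A$ if and only if
$$\frac{\nu(B_r)}{r^{n-1}}\,r^\alpha\to\frac{\pi^{n/2}}{\Gamma(\frac{n-\alpha+1}2)\Gamma(\frac{\alpha+1}2)}\,A.$$
\end{corollary}

\begin{proof}
Let $v_{n-1}=\pi^{(n-1)/2}/\Gamma(\frac{n+1}2)$ be the volume of the unit ball of $\R^{n-1}$. Then $M(r)=(1+o(1))\,\nu(B_r)/(v_{n-1}r^{n-1})$, and Theorem \ref{direct} applies.
\end{proof}

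The assumption on $k$ holds for the Laplacian in $C^{1,\mathrm{Dini}}$ domains \cite{Wi}. It also holds in the setting of \cite{Log}, that is, for operators of kind (b) in $C^{2,\eps}$ domains, $n\ge3$. There $P_L>0$, and $P_L(x,\xi)$ is asymptotic to a constant times $d(x)|x-\xi|^{-n}$ as $x,\xi\to O$ \cite[Corollary 3.4 and Theorem 4.1]{Log}. It suffices to let first $\xi\to O$ and then $x\to O$ in the identity
$$\frac{k(\xi)}{k(O)}=\frac{P_L(x,\xi)}{P_L(x,O)}\cdot\frac{K(x,O)}{K(x,\xi)}.$$
So Corollary \ref{cor} includes the range $-1<\alpha<0$ left aside in \cite{Log}.

Some assumption on $k$ is needed. Suppose that $k$ is essentially unbounded near each point of a sequence $\xi_i\to O$, $\xi_i\ne O$. Placing $\nu$ where $k$ is very large, we can have $\nu(B_r)=o(r^{n-1})$ while $M(r)\not\to0$. Then $u(te)\not\to0$. This is why we state the main theorems in terms of $\omega$.

\subsection{Criterion of non-tangential growth}\label{nontangential}
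The next theorem answers the question from \cite{Log} mentioned in section \ref{intro}. For $\alpha=0$ and constant limits, compare \cite{RU} and \cite[Theorem 5.9]{Log}.

\begin{theorem}
Suppose that $\cone_{\pi/2}=\R^n_+$ is the tangent cone of $\Omega$. Let $\alpha\in(-1,n-1]$, and let $u$ be a positive solution with boundary measure $\mu$. The following statements are equivalent:
\begin{enumerate}[(i)]
\item The functions $r^\alpha u(rx)$ converge locally uniformly in $\R^n_+$ as $r\to+0$.
\item The measures $E\mapsto r^\alpha\mu(rE)/\omega(B_r)$ converge as $r\to+0$.
\end{enumerate}
In this case the limit in (i) is $v_{n-1}$ times the Poisson integral of the limit in (ii).
\end{theorem}

\begin{proof}
By section \ref{pdirect}, every blow-up is $\R^n_+$, the kernel $K_D$ is $v_{n-1}$ times the Poisson kernel, and \eqref{tail} holds. If (i) is true, Lemma \ref{limits}(i) and the uniqueness in Theorem \ref{epi}(iii) show that all limits $\mu_\infty$ coincide. If (ii) is true, then $r^\alpha M(r)$ is bounded, and Lemma \ref{limits}(ii) shows that every limit $u_\infty$ equals $K_D\mu_\infty$.
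\end{proof}

\end{document}
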